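\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}
\title[Cylindrical ends of shrinking solitons]{A short proof of the
cylindrical end theorem for shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang proved that an end of a complete gradient shrinking Ricci
soliton with bounded curvature is smoothly asymptotic to a round cylinder
as soon as this cylinder is the limit along one sequence of points in the
end. This paper gives a short and elementary proof. A dimensional constant
is added to the denominator of Huisken's pinching ratio. The new ratio
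decays along the level sets of the potential function however small the
scalar curvature is, so no scale invariant derivative estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Munteanu
and Wang \cite{MW19} on the ends of shrinking Ricci solitons. A gradient
shrinking Ricci soliton, or shrinker, is a connected Riemannian manifold
$(M,g)$ together with a smooth function $f$ satisfying
\begin{equation*}
\Ric+\nabla^{2}f=\frac12\,g.
\end{equation*}
A complete shrinker generates a Ricci flow that moves only by scaling and
diffeomorphisms, and such flows model Type I singularities \cite{Na,EMT}.
We write $S$ for the scalar curvature and $\Sp^{m}$, $m\geq2$, for the
round sphere with $\Ric=\frac12 g$. In dimension three, shrinkers have been
classified through the work of Hamilton, Ivey and Perelman, completed in
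\cite{Na,NW,CCZ}.

\begin{theorem}\label{dim3}
The complete three dimensional shrinkers are $\R^{3}$, the quotients
$\Sp^{3}/\Gamma$, the cylinder $\R\times\Sp^{2}$, and its two quotients
$\R\times\mathbb{RP}^{2}$ and $(\R\times\Sp^{2})/\mathbb{Z}_{2}$. In the
last one, $\mathbb{Z}_{2}$ acts by $(r,x)\mapsto(-r,-x)$.
\end{theorem}

No such list is known in higher dimensions, and one tries instead to
describe the ends. Let $N$ be a closed Riemannian manifold and $g_{c}$ the
product metric on $\R\times N$. An end $E$ is \emph{smoothly asymptotic} to
$\R\times N$ if there is a diffeomorphism $\Phi$ from a half cylinder
$(r_{0},\infty)\times N$ onto the complement of a bounded subset of $E$
such that the translates of $\Phi^{\ast}g$ converge to $g_{c}$, locally in
every $C^{j}$, as one moves to $r=\infty$. Convergence of pointed manifolds
is always meant in the smooth Cheeger--Gromov sense. The result we prove is
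\cite[Theorem 1.6]{MW19}.

\begin{theorem}\label{cyl}
Let $E$ be an end of a complete $n$-dimensional shrinker $(M,g,f)$ with
bounded curvature. Suppose that $(M,g,x_{k})$ converges to
$\R\times\Sp^{n-1}/\Gamma$ for some points $x_{k}\in E$ tending to
infinity. Then $E$ is smoothly asymptotic to $\R\times\Sp^{n-1}/\Gamma$.
\end{theorem}

Combined with earlier results of \cite{Na,MW15}, it gives the four
dimensional structure theorem \cite[Theorem 1.5]{MW19}.

\begin{theorem}\label{dim4}
Let $(M,g,f)$ be a complete four dimensional shrinker with $S$ bounded, and
let $E$ be an end with $\inf_{E}S>0$. Then either $E$ is smoothly
asymptotic to some $\R\times\Sp^{3}/\Gamma$, or along each integral curve
of $\nabla f$ going to infinity in $E$ the manifold converges to
$\R^{2}\times\Sp^{2}$ or to a $\mathbb{Z}_{2}$ quotient of it, with a limit
that depends only on the curve.
\end{theorem}

We first recall where the difficulty lies. Munteanu and Wang regard the
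level sets of $f$ as an approximate Ricci flow and apply the maximum
principle to Huisken's pinching ratio \cite{Hu}, the size of the traceless
curvature divided by $S$. This ratio is damped at a rate proportional to
$S$, and a priori $S$ may be as small as $1/f$. Every error term therefore
has to be compared with a power of $S$. For this they establish the
localized estimates $|\nabla^{k}\Rm|^{2}\leq c_{k}S^{k+2}$, through a long
sequence of maximum principle arguments, and derive a Harnack estimate for
$S$. The limit is then identified by means of Naber's results \cite{Na},
and a further barrier argument supplies a rate.

Our proof keeps the approximate flow and changes the ratio. Use $s=\ln f$
as time, and let $\kappa$ and $T$ be the average sectional curvature and
the traceless curvature tensor of a level set. We consider
\begin{equation*}
w=\frac{|T|}{\kappa+\eta},\qquad \eta=\frac{1}{4(n-2)^{2}}.
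\end{equation*}
The rescaling term of the flow damps $T$ and $\kappa$ equally, so it does
nothing for $|T|/\kappa$. It does not damp the constant $\eta$, and so it
does improve $w$, precisely when $\kappa$ is small. The outcome is that $w$
is damped at a rate bounded below in terms of $n$ alone. Errors now need
only be small in absolute size, which follows from Shi's estimates. One
application of the maximum principle shows that $T$ decays exponentially in
$s$. Then $\kappa$ solves a logistic equation up to a decaying error. The
cylindrical value is a repelling equilibrium of this equation, and $\kappa$
approaches it along a sequence of times, so $\kappa$ must converge to it.
For $n\geq4$, the only facts about shrinkers that enter are those listed in
the first paragraph of section \ref{Prelim}. In particular, no compactness
theorem, monotonicity formula or convergence theorem for the Ricci flow is
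used. We do not recover the derivative estimates of \cite{MW19}, which have
their own interest.

Several later works are related to Theorem \ref{cyl}. The closest is that
of Li and Wang \cite[Theorem 1.2]{LW}, who show, without a global curvature
bound, that a sufficiently good neck continues into a cylindrical end, a
conical end or a cap. They use the same ratio as \cite{MW19}, and maintain
scale invariant derivative bounds by pseudolocality and compactness
arguments. Li and J.~Zhang \cite[Section 8.2]{LZ} obtain cylindrical ends
in dimension four from the strong uniqueness theorem of Fang and Li for
cylindrical tangent flows; see also \cite{BL} for uniqueness of cylindrical
blow-ups. These works address more general questions and rest on much
deeper theory.

The overall plan below is due to \cite{MW19}: pinching on level sets, an
ordinary differential equation for the scalar curvature, and integration of
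the metric. The passage from pinching to that equation also appears in
\cite{LW}. The curvature algebra goes back to \cite{Hu}, and we use it in
the form of \cite[Lemma 2.1]{BW}. A constant has been added to the scalar
curvature in pinching estimates before, for instance by Anderson and Chow
\cite{AC}, where it serves to make the denominator positive. Our
contribution is the observation that in the rescaled flow such a constant
produces uniform damping, and that this makes the scale invariant estimates
unnecessary.

Section \ref{Prelim} sets up the approximate flow, and section
\ref{Pinching} contains the pinching estimate. We prove Theorem \ref{cyl}
in section \ref{Convergence} and deduce Theorem \ref{dim4} in section
\ref{Four}.

\section{Preliminaries}\label{Prelim}

Let $(M,g,f)$ be a complete noncompact shrinker of dimension $n=m+1$ with
bounded curvature. Our convention is that $R_{ijij}$ is a sectional
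curvature. After adding a constant to $f$, we have the standard identities
(see \cite{H95})
\begin{equation}\label{id}
S+|\nabla f|^{2}=f,\qquad R_{ijkl}f_{l}=\nabla_{j}R_{ik}-\nabla_{i}R_{jk}.
\end{equation}
Moreover, $S\geq0$ by \cite{Ch}, and $f\to\infty$ at infinity by \cite{CZ}.
Shi's estimates \cite{Shi}, applied to the associated Ricci flow, show that
each $|\nabla^{j}\Rm|$ is bounded on $M$.

Fix $s_{0}>0$ with $e^{s_{0}}\geq2\sup S$. On $\{f\geq e^{s_{0}}\}$ we have
$f/2\leq|\nabla f|^{2}\leq f$, and the flow of
\begin{equation*}
X=\frac{f\,\nabla f}{|\nabla f|^{2}}
\end{equation*}
increases $\ln f$ at unit speed. So this set is a finite union of half
cylinders, one for each end. We discard a bounded set and take $E$ to be
one of them. Its boundary $\Sigma$ is closed and connected, and the flow
gives diffeomorphisms
\begin{equation*}
\psi_{s}:\Sigma\to\Sigma_{s}:=E\cap\{f=e^{s}\},\qquad s\geq s_{0}.
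\end{equation*}
Let $h=h(s)=\psi_{s}^{\ast}g$ be the induced metric, and let
$\nu=\nabla f/|\nabla f|$ be the unit normal.

For a tensor $A$ on $E$, we write $A=\cO(f^{p})$ if
$|\nabla^{j}A|\leq C_{j}f^{p}$ for \emph{every} $j\geq0$. For a family of
tensors on $\Sigma$, the notation $A=\cO(e^{ps})$ has the same meaning,
with the norm and connection of $h(s)$. Constants may depend on the
shrinker, but never on $s$.

We have $\Rm=\cO(1)$, hence $\nabla^{2}f=\cO(1)$ and
$\nabla f=\cO(f^{1/2})$. By the chain rule,
$|\nabla f|^{p}=(f-S)^{p/2}=\cO(f^{p/2})$ for all real $p$. Together with
(\ref{id}), this gives $\nu=\cO(1)$ and
\begin{equation}\label{normal}
\nabla\nu=\cO(f^{-1/2}),\qquad
\Rm(\cdot,\cdot,\cdot,\nu)=\cO(f^{-1/2}),\qquad
q:=\frac{f}{|\nabla f|^{2}}=1+\cO(f^{-1}).
\end{equation}
Such bounds pass to the level sets. Indeed, the intrinsic derivative of the
restriction of a covariant tensor $A$ to $\Sigma_{s}$ is the restriction of
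a tensor of the form $\nabla A+A\ast\nu\ast\nabla\nu$, where $\ast$ denotes
a sum of contractions. By induction,
\begin{equation}\label{restrict}
A=\cO(f^{p})\quad\text{implies}\quad\psi_{s}^{\ast}A=\cO(e^{ps}).
\end{equation}

\begin{lemma}\label{flow}
The metrics $h(s)$ satisfy $\Rm_{h}=\cO(1)$, $S_{h}\geq-Ce^{-s/2}$ and
\begin{equation}\label{RF}
\partial_{s}h=h-2\,\Ric_{h}+\cO(e^{-s/2}).
\end{equation}
\end{lemma}

\begin{proof}
The second fundamental form of $\Sigma_{s}$ is the restriction of
$\nabla\nu$. So the Gauss equation, (\ref{normal}) and (\ref{restrict})
give
\begin{equation}\label{Gauss}
\Rm_{h}=\psi_{s}^{\ast}\Rm+\cO(e^{-s}).
\end{equation}
Taking traces and using (\ref{normal}) again, we find that $\Ric_{h}$ and
$S_{h}$ differ from $\psi_{s}^{\ast}\Ric$ and $\psi_{s}^{\ast}S\geq0$ by
$\cO(e^{-s/2})$. Finally, $X=q\nabla f$ and $df$ vanishes on $T\Sigma_{s}$,
so
\begin{equation*}
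\partial_{s}h=\psi_{s}^{\ast}(\mathcal{L}_{X}g)
=\psi_{s}^{\ast}(2q\,\nabla^{2}f)
=\psi_{s}^{\ast}\big(q\,(g-2\,\Ric)\big).
\end{equation*}
This implies (\ref{RF}).
\end{proof}

We also need the following form of Landau's interpolation inequality.

\begin{lemma}\label{interp}
Let $A=\cO(1)$ be a family of tensors on $\Sigma$ with
$|A|\leq Ce^{-\beta s}$. Then $|\nabla^{j}A|\leq C_{j}e^{-\beta s/2^{j}}$
for all $j\geq0$.
\end{lemma}

\begin{proof}
Pair $A$ with a parallel unit tensor along a unit speed geodesic of $h(s)$.
This gives a function $u$ on $\R$ with $|u|\leq Ce^{-\beta s}$ and
$|u''|\leq C$. By Taylor's formula,
$|u'|\leq2\ell^{-1}\sup|u|+\frac{\ell}{2}\sup|u''|$ for every $\ell>0$.
The choice $\ell=e^{-\beta s/2}$ proves the case $j=1$. Now repeat the
argument with $\nabla A$, $\nabla^{2}A$, and so on.
\end{proof}

\section{A pinching estimate for the level sets}\label{Pinching}

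In this section $m\geq3$, and all norms, traces and derivatives are those
of $h(s)$. Write
\begin{equation*}
\Rm_{h}=\kappa I+T,\qquad \kappa=\frac{S_{h}}{m(m-1)},\qquad
I_{abcd}=h_{ac}h_{bd}-h_{ad}h_{bc}.
\end{equation*}
Then $\langle I,T\rangle=0$, and the trace $Z_{ac}=h^{bd}T_{abcd}$ is the
traceless Ricci tensor. Put
\begin{equation*}
\kappa_{0}=\frac{1}{2(m-1)},\qquad\eta=\kappa_{0}^{2},\qquad
\alpha=\frac{\eta}{8},\qquad y=\kappa+\eta.
\end{equation*}
Note that $\kappa_{0}$ is the sectional curvature of $\Sp^{m}$. By Lemma
\ref{flow}, $y$ is bounded, and after increasing $s_{0}$ we have
$y\geq\eta/2$. The following estimate is the heart of the paper.

\begin{proposition}\label{pinch}
There is $\bar{s}\geq s_{0}$ with the following property. If $|T|<y/10$ on
$\Sigma$ at one time $s_{1}\geq\bar{s}$, then
\begin{equation*}
|T|<\frac{y}{10}\,e^{-\alpha(s-s_{1})}\quad\text{on }\Sigma
\text{ for all }s\geq s_{1}.
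\end{equation*}
\end{proposition}

\begin{proof}
We compute in frames $\{e_{a}\}$ kept orthonormal by
$\partial_{s}e_{a}=-\frac12v(e_{a},\cdot)^{\sharp}$, where
$v=\partial_{s}h$. The time derivative of the components of $\Rm_{h}$ is
linear in $v$, and bounded by $C(|\nabla^{2}v|+|\Rm_{h}||v|)$. So the three
terms of (\ref{RF}) can be treated separately. The first is a scaling and
contributes $-\Rm_{h}$. The second contributes Hamilton's expression
$\Delta\Rm_{h}+Q(\Rm_{h})$, where
\begin{equation*}
Q(R)_{abcd}=R_{abpq}R_{cdpq}+2R_{apcq}R_{bpdq}-2R_{apdq}R_{bpcq};
\end{equation*}
see \cite{H86} or \cite[Chapter 2]{Br}. The third is an error term. Thus
\begin{equation}\label{evRm}
(\partial_{s}-\Delta)\Rm_{h}=-\Rm_{h}+Q(\Rm_{h})+\cO(e^{-s/2}).
\end{equation}
Its trace is the familiar equation
$(\partial_{s}-\Delta)S_{h}=-S_{h}+2|\Ric_{h}|^{2}+\cO(e^{-s/2})$, that is,
\begin{equation}\label{evk}
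(\partial_{s}-\Delta)\kappa=2(m-1)\kappa^{2}-\kappa
+\frac{2|Z|^{2}}{m(m-1)}+\cO(e^{-s/2}).
\end{equation}
The constant $\eta$ was chosen so that
\begin{equation*}
2(m-1)\kappa^{2}-\kappa=(2m-3)y^{2}-y+(y-\kappa_{0})^{2}+2(m-1)\eta^{2}.
\end{equation*}
Dropping the nonnegative terms, we get
\begin{equation}\label{evy}
(\partial_{s}-\Delta)y\geq\big((2m-3)y-1\big)\,y-Ce^{-s/2}.
\end{equation}

We turn to $T$. Set
$B_{abcd}=Z_{ac}h_{bd}+Z_{bd}h_{ac}-Z_{ad}h_{bc}-Z_{bc}h_{ad}$. From
$I_{abpq}T_{cdpq}=2T_{abcd}$ and
$I_{apcq}T_{bpdq}=h_{ac}Z_{bd}+T_{adbc}$, the part of $Q(\kappa I+T)$ that
is linear in $T$ equals
\begin{equation*}
2\kappa B_{abcd}+4\kappa\,(T_{abcd}+T_{acdb}+T_{adbc})=2\kappa B_{abcd},
\end{equation*}
by the first Bianchi identity. Since $Q(I)=2(m-1)I$ is orthogonal to $T$,
\begin{equation*}
\langle Q(\Rm_{h}),T\rangle=2\kappa\langle B,T\rangle+\langle Q(T),T\rangle.
\end{equation*}
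Here $\langle B,T\rangle=4|Z|^{2}$ and $|B|^{2}=4(m-2)|Z|^{2}$. The
Cauchy--Schwarz inequality then gives
$0\leq\langle B,T\rangle\leq(m-2)|T|^{2}$, and also $|Q(T)|\leq5|T|^{2}$.
Now pair (\ref{evRm}) with $T$, and use $\kappa\leq y$, $y>0$ and
$\langle\Delta T,T\rangle\leq|T|\Delta|T|$. Wherever $T\neq0$, we obtain
\begin{equation}\label{evT}
(\partial_{s}-\Delta)|T|\leq\big((2m-4)y-1+5|T|\big)\,|T|+Ce^{-s/2}.
\end{equation}

As $y\geq\eta/2$, the function $w=|T|/y$ is bounded. By (\ref{evy}) and
(\ref{evT}),
\begin{equation}\label{evw}
(\partial_{s}-\Delta)w\leq2\langle\nabla w,\nabla\ln y\rangle
-y\,(1-5w)\,w+C_{0}e^{-s/2}
\end{equation}
wherever $w>0$. Choose $\bar{s}$ so that $C_{0}e^{-\bar{s}/2}<\alpha/10$,
and let $b(s)=\frac{1}{10}e^{-\alpha(s-s_{1})}$. Suppose that $w$ reaches
$b$ for the first time at some point and some $s>s_{1}$. There
$\nabla w=0$, $\Delta w\leq0$, $\partial_{s}w\geq-\alpha b$ and
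$y(1-5w)\geq\eta/4=2\alpha$. So (\ref{evw}) yields
$\alpha b\leq C_{0}e^{-s/2}$. But $\alpha<\frac12$, and therefore
\begin{equation*}
C_{0}e^{-s/2}<\frac{\alpha}{10}\,e^{-(s-s_{1})/2}\leq\alpha b.
\end{equation*}
This contradiction shows that $w<b$ for all $s\geq s_{1}$.
\end{proof}

\section{Ends asymptotic to a round cylinder}\label{Convergence}

In this section we prove Theorem \ref{cyl}. For $n=3$ it is immediate from
Theorem \ref{dim3}, since every end of a nonflat three dimensional shrinker
is isometric to a round half cylinder outside a bounded set. For $n\geq4$
we establish the following version, which includes a rate.

\begin{theorem}\label{rate}
Let $n\geq4$, and assume the hypotheses of Theorem \ref{cyl}. Then $h(s)$
converges smoothly to a metric $h_{\infty}$ with $(\Sigma,h_{\infty})$
isometric to $\Sp^{n-1}/\Gamma$. Moreover, the map
$\Phi(r,x)=\psi_{2\ln(r/2)}(x)$ and the metric $g_{c}=dr^{2}+h_{\infty}$
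satisfy
\begin{equation}\label{decay}
\big|\nabla_{g_{c}}^{j}(\Phi^{\ast}g-g_{c})\big|_{g_{c}}
\leq C_{j}\,r^{-\delta_{j}}\quad\text{for all }j\geq0,
\end{equation}
where $\delta_{j}>0$ depends only on $n$ and $j$.
\end{theorem}

\begin{proof}
\emph{Step 1. The level sets through the points $x_{k}$ become round.}
Let $\sigma_{k}=\ln f(x_{k})$, so that $\sigma_{k}\to\infty$, and fix
$L>\pi/\sqrt{\kappa_{0}}$. In this step, $o(1)$ is uniform on the balls
$B_{x_{k}}(L)\subset M$ as $k\to\infty$. By hypothesis, at each point of
these balls $\Rm$ is within $o(1)$ of the curvature tensor of
$\R\times\Sp^{m}$ with some unit axis $e$. In particular,
$\Ric(\nu,\nu)=\frac12(1-\langle\nu,e\rangle^{2})+o(1)$. The left side is
$o(1)$ by (\ref{normal}), so $\nu=\pm e+o(1)$. By (\ref{Gauss}), the
sectional curvatures of $\Sigma_{\sigma_{k}}$ are $\kappa_{0}+o(1)$ inside
$B_{x_{k}}(L)$. For large $k$, the Bonnet--Myers argument now shows that no
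minimizing geodesic of $\Sigma_{\sigma_{k}}$ starting at $x_{k}$ has length
$L$. Being connected, $\Sigma_{\sigma_{k}}$ lies entirely in the ball.
Hence
\begin{equation}\label{necks}
|T|(\cdot,\sigma_{k})\to0\quad\text{and}\quad
\kappa(\cdot,\sigma_{k})\to\kappa_{0}\quad\text{uniformly on }\Sigma.
\end{equation}
Proposition \ref{pinch}, with $s_{1}=\sigma_{k}$ for one large $k$, gives
\begin{equation}\label{Tdecay}
|T|\leq Ce^{-\alpha s}\quad\text{for all }s\geq s_{0}.
\end{equation}

\emph{Step 2. The scalar curvature converges.}
Let $\beta=\alpha/4$. By (\ref{Tdecay}) and Lemma \ref{interp},
$|\nabla^{2}T|\leq Ce^{-\beta s}$. The contracted Bianchi identity reads
\begin{equation*}
\operatorname{div}Z=\frac{(m-1)(m-2)}{2}\,d\kappa.
\end{equation*}
As $m\geq3$, it follows that $|\Delta\kappa|\leq Ce^{-\beta s}$. So by
(\ref{evk}), the function $\rho=\kappa/\kappa_{0}$ satisfies
\begin{equation}\label{ODE}
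\big|\partial_{s}\rho-\rho(\rho-1)\big|\leq C_{1}e^{-\beta s}.
\end{equation}
Fix $x\in\Sigma$ and a time $s$ so large that
$\varepsilon:=3C_{1}e^{-\beta s}\leq\frac12$. From time $s$ on, the right
side of (\ref{ODE}) is at most $\varepsilon/3$. Therefore
$\partial_{s}\rho>0$ whenever $\rho=1+\varepsilon$, and
$\partial_{s}\rho<0$ whenever $\rho=1-\varepsilon$. If $\rho(x,s)$ were
outside the interval $[1-\varepsilon,1+\varepsilon]$, then $\rho(x,\cdot)$
could never enter it later. This is impossible, because
$\rho(x,\sigma_{k})\to1$ by (\ref{necks}). We conclude that, for all large
$s$,
\begin{equation}\label{rhodecay}
|\rho-1|\leq3C_{1}e^{-\beta s}\quad\text{on }\Sigma.
\end{equation}

\emph{Step 3. The metrics $h(s)$ converge.}
Equation (\ref{RF}) can be written as
\begin{equation*}
v:=\partial_{s}h=(1-\rho)\,h-2Z+\cO(e^{-s/2}).
\end{equation*}
Thus $v=\cO(1)$, and $|v|\leq Ce^{-\beta s}$ by (\ref{Tdecay}) and
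(\ref{rhodecay}). Lemma \ref{interp} gives
$|\nabla^{j}v|\leq C_{j}e^{-\beta s/2^{j}}$ for all $j$. We integrate these
bounds as in \cite{H82}. The case $j=0$ shows that the metrics $h(s)$ are
uniformly equivalent and converge to a metric $h_{\infty}$. Let $D$ be the
connection of $h(s_{0})$, so that $D-\nabla=h^{-1}\ast Dh$. If $D^{i}h$ is
bounded for all $i<j$, then
\begin{equation*}
|\partial_{s}D^{j}h|=|D^{j}v|\leq Ce^{-\beta s/2^{j}}\big(1+|D^{j}h|\big).
\end{equation*}
By Gronwall's inequality, $D^{j}h$ is bounded as well, and it converges. By
induction, $h_{\infty}$ is smooth and
\begin{equation}\label{hdecay}
\|h(s)-h_{\infty}\|_{C^{j}(\Sigma)}\leq C_{j}e^{-\beta s/2^{j}}
\quad\text{for all }j\geq0.
\end{equation}

\emph{Step 4. The end is asymptotic to the given cylinder.}
We have $r=2\sqrt{f}$ along $\Phi$, and
$Y:=\Phi_{\ast}\partial_{r}=\sqrt{q}\,\nu$. Hence
\begin{equation*}
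\Phi^{\ast}g=q\,dr^{2}+h(s),\qquad e^{s}=r^{2}/4.
\end{equation*}
By (\ref{normal}), $Y=\cO(1)$ and $\nabla Y=\cO(f^{-1/2})$. So
$\mathcal{L}_{Y}g=\cO(f^{-1/2})$, and $\mathcal{L}_{Y}$ preserves each
class $\cO(f^{p})$. From (\ref{restrict}) we obtain
\begin{equation*}
\partial_{r}^{\,i}(q-1)=\cO(e^{-s}),\qquad
\partial_{r}^{\,i+1}h=\psi_{s}^{\ast}(\mathcal{L}_{Y}^{\,i+1}g)
=\cO(e^{-s/2})\qquad\text{for all }i\geq0.
\end{equation*}
In view of (\ref{hdecay}), the derivatives along $\Sigma$ in these bounds
may be taken with respect to $h_{\infty}$. Together with (\ref{hdecay}),
they prove (\ref{decay}) with $\delta_{j}=2^{1-j}\beta$.

By (\ref{decay}), a subsequence of $(M,g,x_{k})$ converges to
$\R\times(\Sigma,h_{\infty})$. This cylinder is therefore isometric to
$\R\times\Sp^{n-1}/\Gamma$. In both, the cross sections are the leaves
orthogonal to the kernel of the Ricci tensor. So $(\Sigma,h_{\infty})$ is
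isometric to $\Sp^{n-1}/\Gamma$, and the proof is complete.
\end{proof}

\section{Four dimensional shrinkers}\label{Four}

For completeness, we include the deduction of Theorem \ref{dim4} from
Theorem \ref{cyl}. It is the same as in \cite{MW19}, and it uses the
following earlier results, none of which was needed above. Let $(M,g,f)$ be
a complete four dimensional shrinker with bounded scalar curvature, and let
$\gamma$ be an integral curve of $\nabla f$ going to infinity.

\begin{enumerate}
\item[(a)] The curvature tensor of $M$ is bounded \cite{MW15}.

\item[(b)] If $x_{k}\to\infty$ along $\gamma$, then a subsequence of
$(M,g,x_{k})$ converges to $\R\times N$, where $N$ is a complete three
dimensional shrinker \cite[Theorem 1.5 and Proposition 5.1]{Na}.

\item[(c)] If every $N$ that arises in this way from $\gamma$ is
$\R\times\Sp^{2}$ or a quotient of it, then the limit does not depend on
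the sequence \cite[Remark 5.1]{Na}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{dim4}]
Consider all limits $\R\times N$ given by (b) along integral curves going
to infinity in $E$. None of them is flat, because $\inf_{E}S>0$. If some
$N$ is of the form $\Sp^{3}/\Gamma$, then (a) allows us to apply Theorem
\ref{cyl}, and the first alternative holds. Otherwise, by Theorem
\ref{dim3}, every $N$ is $\R\times\Sp^{2}$ or one of its $\mathbb{Z}_{2}$
quotients. The second alternative then follows from (b) and (c).
\end{proof}

\end{document}
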